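\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Note}{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Isometries of the Space of Oriented Lines]
{Null Geodesics and the Isometries of the Space of Oriented Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space $\T$ of oriented lines in $\R^3$ carries a K\"ahler metric $\G$ of
neutral signature. Guilfoyle and Klingenberg proved, by integrating the
Killing equations, that the identity component of its isometry group is the
group of rigid motions of $\R^3$. We give a short proof which finds the whole
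group: every isometry is a rigid motion, possibly followed by reversing the
orientation of all lines.

The proof uses a single invariant, the period of a null geodesic. In Pl\"ucker
coordinates this can be read off from an explicit curve, and the rest is
linear algebra in one tangent space.
\end{abstract}

\maketitle

\section{Introduction}

The space $\T$ of oriented affine lines in $\R^3$ is a copy of $TS^2$, and it
inherits from the round sphere a K\"ahler structure $(\J,\Omega,\G)$ whose
metric has signature $(++--)$. This structure was introduced by Guilfoyle and
Klingenberg \cite{gk1}. Their main theorem says that the isometries of $\G$
recover the motions of Euclidean space, and our purpose is to give an
elementary proof of it.

The metric itself goes back to Study \cite{study} (see the survey \cite{guil}),
and the invariant metrics on spaces of lines have been classified by Salvai
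\cite{sal1} and by Alekseevsky, Guilfoyle and Klingenberg \cite{agk}. The
isometries are found in \cite{gk1} by integrating the ten Killing equations in
holomorphic coordinates. The later treatments known to us, for the tangent
bundle of a general surface \cite{gk2} and for the oriented geodesics of
hyperbolic space \cite{gg}, also solve for the Killing vectors. This method
sees only the identity component of the group.

Let $E(3)$ be the isometry group of $\R^3$ and $E^+(3)$ its identity component,
the group of rigid motions. Let $R:\T\to\T$ reverse the orientation of each
line. We prove:

\vspace{0.1in}
\noindent{\bf Theorem 1.}
{\it The isometry group of $(\T,\G)$ is the direct product
$E^+(3)\times\{\Id,R\}$. In particular, its identity component is the identity
component of the Euclidean isometry group.}
\vspace{0.1in}

The second sentence is Theorem 1 of \cite{gk1} in its published form. The
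preprint version omits the words ``identity component''. These words are
needed: read literally without them the statement is false, as Note 1 below
shows. To obtain all of $E(3)$ one must let the metric change sign:

\vspace{0.1in}
\noindent{\bf Theorem 2.}
{\it The group of diffeomorphisms $\phi$ of $\T$ with $\phi^*\G=\pm\G$ is the
direct product $E(3)\times\{\Id,R\}$.}
\vspace{0.1in}

The idea of the proof is as follows. The lines through a point in a plane,
turning at angular speed $k$, form a null geodesic of period $2\pi/k$.
Isometries preserve periods, so they preserve $k$. This leaves the derivative
of an isometry no more freedom than the known isometries already supply.

Several ingredients are borrowed. Pl\"ucker coordinates, their quadratic form
and the linear action of the motions on them are classical \cite{pw}. The
geodesics of $\G$ were found in \cite{gk1} by integrating the geodesic
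equations. Closest to our argument is the work of Salvai
\cite[Section 3]{sal2}, who uses the set of velocities of periodic geodesics as
an invariant, in order to distinguish $\T$ from the space of oriented geodesics
of hyperbolic space. He records that for $\T$ the boundary of this set is a
subspace of half the dimension. What we add is that the \emph{value} of the
period determines the isometry group. None of the results of these papers is
used in the proofs.

Section 2 expresses the metric in Pl\"ucker coordinates. Theorem 1 is proved in
section 3, and Theorem 2 is deduced from it in section 4.

\section{The Neutral Metric on $\T$}

All maps are smooth, and $e_1,e_2,e_3$ is the standard basis of $\R^3$. We
begin with the definition of $\G$. An oriented line is given by its unit
direction $u$ and its point $p\in u^\perp$ nearest the origin, so that
$\T=TS^2$. The Levi-Civita connection of $S^2$ splits a tangent vector
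$\X=(\dot u,\dot p)$ into the pair $(\dot u,Dp)\in u^\perp\oplus u^\perp$,
where $Dp=\dot p-(\dot p\cdot u)u$. The complex structure $\J$ acts by
$u\times$ on both summands, the canonical symplectic form is
$\Omega(\X,\Y)=Dp_{\X}\cdot\dot u_{\Y}-Dp_{\Y}\cdot\dot u_{\X}$, and
$\G=\Omega(\J\cdot,\cdot)$. Other conventions multiply $\G$ by a non-zero
constant, which affects neither theorem.

Now replace $p$ by the \emph{moment} $m=u\times p$, which equals $u\times x$
for any point $x$ on the line. Then
\[
\G(\X,\X)=(u\times Dp)\cdot\dot u-Dp\cdot(u\times\dot u)
 =2(u\times\dot p)\cdot\dot u=2\,\dot u\cdot\dot m .
\]
Since $p=m\times u$, we may identify $\T$ with the connected submanifold
\begin{equation}\label{e:model}
\T=\{(u,m)\in\R^3\times\R^3\;:\;u\cdot u=1,\ \ u\cdot m=0\},
\end{equation}
and $\G$ is the metric induced by the flat metric $2\,du\cdot dm$ on $\R^6$.
Differentiating $u\cdot m=0$ gives $u\cdot\dot m+m\cdot\dot u=0$. In other
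words, \emph{the position vector $(u,m)$ is normal to $\T$}.

We take the $x^3$-axis $o=(e_3,0)$ as base point. By (\ref{e:model}),
\[
T_o\T=\{(a,b)\;:\;a,b\in e_3^\perp\},\qquad\qquad
\G\bigl((a,b),(a,b)\bigr)=2\,a\cdot b .
\]

Two textbook facts about metrics of any signature will be used
\cite[Chapters 3 and 4]{oneill}.
\begin{itemize}
\item[(i)] A curve in a non-degenerate submanifold of a pseudo-Euclidean space
is a geodesic if its acceleration is normal to the submanifold.
\item[(ii)] Two isometries of a connected manifold which have the same value
and derivative at one point are equal. (The set where they agree to first order
is closed, and it is open because isometries commute with the exponential map.)
\end{itemize}

\section{The Isometries of $\G$}

For $A\in O(3)$ and $v\in\R^3$ consider the linear map of $\R^6$ given by
\begin{equation}\label{e:F}
F_{A,v}(u,m)=(Au,\;Am+Au\times v).
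\end{equation}
It preserves $u\cdot u$ and $u\cdot m$, so it restricts to an isometry of $\T$.
If $\det A=1$, it is the action on lines of the rigid motion $x\mapsto Ax+v$,
because $Au\times(Ax+v)=Am+Au\times v$. The reversal is $R(u,m)=(-u,-m)$. It
commutes with every $F_{A,v}$, and $R\circ F_{A,v}=F_{-A,v}$.

The pair $(A,v)$ can be recovered continuously from the three values
$F_{A,v}(e_i,0)=(Ae_i,Ae_i\times v)$. Hence the maps (\ref{e:F}) form a group
$\Gamma$ which, in the compact-open topology, is $E^+(3)\times\{\Id,R\}$.

\begin{Thm}
The isometry group of $(\T,\G)$ is the direct product
$E^+(3)\times\{\Id,R\}$. In particular, its identity component is the identity
component of the Euclidean isometry group.
\end{Thm}

\begin{proof}
Let $\phi$ be an isometry. We must show that $\phi\in\Gamma$, and we are free
to compose $\phi$ with elements of $\Gamma$. Any oriented line can be moved
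rigidly to the $x^3$-axis, so assume that $\phi(o)=o$. Let $L$ be the
derivative of $\phi$ at $o$.

The map $\phi$ takes the geodesic with initial velocity $\X\in T_o\T$ to the
geodesic with initial velocity $L\X$, with the same parameter. As $\phi$ is
injective, the two have the same periods. By Proposition 1 below, therefore,
\begin{center}
\emph{$L$ preserves the length $|a|$ of the first component of every null
vector $(a,b)$.}
\end{center}
All the vectors $(0,b)$ and $(a,0)$ are null. The former show that
\[
L(a,b)=(Pa,\;Qa+Sb)
\]
for linear maps $P,Q,S$ of the plane $e_3^\perp$, and the latter show that $P$
is orthogonal. Extend $P$ to $A\in O(3)$ by $Ae_3=e_3$. Then $F_{A,0}$ fixes
$o$ and has derivative $(a,b)\mapsto(Pa,Pb)$. After composing with its inverse,
we may assume that $P=\Id$.

Since $L$ preserves $\G$, we now have
\[
a\cdot(Qa+Sb)=a\cdot b\qquad\mbox{for all }a,b\in e_3^\perp .
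\]
Putting $b=0$ shows that $Q$ is skew, and then $S=\Id$. A skew map of the plane
has the form $Qa=\tau\,a\times e_3$ with $\tau\in\R$. Thus
$L(a,b)=(a,\,b+a\times\tau e_3)$. This is also the derivative at $o$ of the
translation $F_{\Id,\tau e_3}$, which fixes $o$. By (ii),
$\phi=F_{\Id,\tau e_3}\in\Gamma$.
\end{proof}

\begin{Prop}
Let $(a,b)\in T_o\T$ be a non-zero null vector. The geodesic with initial
velocity $(a,b)$ has least period $2\pi/|a|$ if $a\neq0$, and is not periodic
if $a=0$.
\end{Prop}

\begin{proof}
If $a=0$, the straight line $c(s)=(e_3,sb)$ lies in $\T$. It is the required
geodesic by (i), and it is not periodic.

If $k=|a|\neq0$, put
\[
c(s)=\cos(ks)\,(e_3,0)+\frac{\sin(ks)}{k}\,(a,b).
\]
Since $(a,b)$ is null, the vectors $e_3$, $a$, $b$ are mutually orthogonal, so
$c$ lies in $\T$ by (\ref{e:model}). Its acceleration $\ddot c=-k^2c$ is a
multiple of the position vector, hence normal to $\T$. By (i) it is the
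required geodesic, and its least period is $2\pi/k$.
\end{proof}

\section{Reflections and the Sign of $\G$}

Every Euclidean isometry acts on $\T$ and commutes with $R$. Those which
reverse the orientation of $\R^3$ turn out to change the sign of the metric.

\begin{Thm}
The group of diffeomorphisms $\phi$ of $\T$ with $\phi^*\G=\pm\G$ is the
direct product $E(3)\times\{\Id,R\}$.
\end{Thm}

\begin{proof}
The point reflection $x\mapsto-x$ acts on $\T$ by $\sigma(u,m)=(-u,m)$, so
$\sigma^*\G=-\G$. Thus $\phi^*\G=-\G$ if and only if $\sigma\circ\phi$ is an
isometry. By Theorem 1, the group in question is generated by $E^+(3)$,
$\sigma$ and $R$, that is, by $E(3)$ and $R$.

A Euclidean isometry which preserves every unoriented line is the identity,
since each point is the intersection of two lines. So $E(3)$ acts faithfully on
$\T$ and does not contain $R$, and the product is direct.
\end{proof}

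\begin{Note}
The full isometry group of $\G$ is isomorphic to neither $E(3)$ nor $E^+(3)$,
even as an abstract group. Its centre contains $R$, whereas these two groups
have trivial centre. Indeed, a Euclidean isometry which commutes with all
half-turns preserves their axes, hence every line, and so is the identity.
\end{Note}

\begin{thebibliography}{99}

\bibitem{agk}
D.~V. Alekseevsky, B. Guilfoyle and W. Klingenberg,
\emph{On the geometry of spaces of oriented geodesics},
Ann. Global Anal. Geom. {\bf 40} (2011), 389--409.

\bibitem{gg}
N. Georgiou and B. Guilfoyle,
\emph{On the space of oriented geodesics of hyperbolic 3-space},
Rocky Mountain J. Math. {\bf 40} (2010), 1183--1219.

\bibitem{guil}
B. Guilfoyle,
\emph{From CT scans to 4-manifold topology},
arXiv:2309.14826.

\bibitem{gk1}
B. Guilfoyle and W. Klingenberg,
\emph{An indefinite K\"ahler metric on the space of oriented lines},
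J. London Math. Soc. (2) {\bf 72} (2005), 497--509;
preprint version arXiv:math/0407490.

\bibitem{gk2}
B. Guilfoyle and W. Klingenberg,
\emph{A neutral K\"ahler metric on the space of time-like lines in Lorentzian
3-space}, arXiv:math/0608782.

\bibitem{oneill}
B. O'Neill,
\emph{Semi-Riemannian Geometry with Applications to Relativity},
Academic Press, New York, 1983.

\bibitem{pw}
H. Pottmann and J. Wallner,
\emph{Computational Line Geometry},
Springer, Berlin, 2001.

\bibitem{sal1}
M. Salvai,
\emph{On the geometry of the space of oriented lines of Euclidean space},
Manuscripta Math. {\bf 118} (2005), 181--189.

\bibitem{sal2}
M. Salvai,
\emph{On the geometry of the space of oriented lines of the hyperbolic space},
Glasgow Math. J. {\bf 49} (2007), 357--366; arXiv:math/0702365.

\bibitem{study}
E. Study,
\emph{Von den Bewegungen und Umlegungen},
Math. Ann. {\bf 39} (1891), 441--566.

\end{thebibliography}

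\end{document}
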